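\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}(2,\Z)}
\newcommand{\CT}{\operatorname{CT}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Quasi-Modularity and Level of Generalized $q$-MZVs\\ and Class-$\mathcal S$ Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
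\maketitle

\begin{abstract}
We prove that $q$-zeta sums over the complement of an arbitrary integral hyperplane arrangement are quasi-modular forms of mixed weight, as predicted by Zagier. We give three applications: (i)~the multiple $q$-zeta values that Milas attached to a simple Lie algebra are quasi-modular in every type, including the exceptional ones; (ii)~for even parameters their level is exactly $1$, $2$, $6$, $12$ or $60$, according to the type, so the level one conjecture for class-$\mathcal S$ characters fails in all types $D$ and $E$; and (iii)~every such character satisfies a monic modular linear differential equation.
\end{abstract}

\section{Introduction and summary of results}

The subject of this paper is the modular behavior of $q$-analogues of Witten zeta values. These series occur in characters of vertex algebras. We study them as lattice sums attached to hyperplane arrangements, which explains both their quasi-modularity and their level.

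We write $\e(x)={\rm e}^{2\pi\ii x}$ and $q^x=\e(x\tau)$, where $\tau\in\mathbb H$. For a congruence subgroup $\Gamma$, let $M(\Gamma)$ be the ring of modular forms and $\QM(\Gamma)=M(\Gamma)[E_2]$ the ring of quasi-modular forms. Elements of $\QM(\Gamma)$ may have mixed weight. For positive integers $\epsilon$ and $m$, put
\[
\Gamma_{\epsilon,m}=\bigl\{\mat abcd\in\SL : a\equiv1 \bmod \epsilon m,\ \ b\equiv0\bmod\epsilon,\ \ c\equiv0\bmod m\bigr\}.
\]
This group contains $\Gamma(\epsilon m)$, and $\Gamma_{1,m}=\Gamma_1(m)$, $\Gamma_{2,1}=\Gamma^0(2)$.

Let $\g$ be a simple Lie algebra of rank $r$, with positive roots $\Delta_+$, Weyl group $W$, weight lattice $\Lambda$ and dominant weights $\Lambda_+$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. For integers $k\geq1$ and $s\geq0$, consider
\begin{equation}\label{zeta}
\zeta^s_\g(k)=\sum_{\lambda\in\Lambda_+}\ \prod_{\alpha\in\Delta_+}\frac{m_\alpha^s\,q^{km_\alpha/2}}{(1-q^{m_\alpha})^k},\qquad m_\alpha=\langle\lambda+\rho,\alpha^\vee\rangle .
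\end{equation}
Up to a constant factor, these are the generalized $q$-multiple zeta values ($q$-MZVs) of Milas \cite{Mi}. By Arakawa's character formula \cite{Ar}, the genus zero class-$\mathcal S$ vertex algebra $\mathbf V_{\g,b}$ with $b\geq3$ punctures has normalized character
\begin{equation}\label{char}
{\rm ch}[\mathbf V_{\g,b}]={\rm const}\cdot\eta(\tau)^{-m_{\g,b}}\,\zeta^b_\g(b-2),\qquad m_{\g,b}=2b|\Delta_+|+2r .
\end{equation}

Milas conjectured that for even parameters one obtains elements of $\C[E_2,E_4,E_6]$. He stated this for $s=0$ in type $A$, and for $\eta^{m_{\g,b}}{\rm ch}[\mathbf V_{\g,b}]$ in the $ADE$ setting \cite[Conjectures~1.5 and~1.6]{Mi}. He proved both statements for $\mathfrak{sl}_3$ \cite[Corollary~1.7]{Mi}, and this is the result of \cite{Mi} that we extend. Related formulas for Schur indices appear in \cite{BR,BRS,PP}.

The strongest previous result is due to Milas and van Ittersum \cite{MvI}. They prove quasi-modularity in type $A$, and, allowing level two, in types $B$, $C$ and $D$ for even $k$. Their method is an induction on the rank within two special classes of vector configurations. They leave open the exceptional types, as well as a conjectural principle of Zagier that such sums should be quasi-modular for every integral arrangement.

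Our first result covers all types and identifies the level. Let $n_\g$ be the largest coefficient of the highest root, and let $N_\g={\rm lcm}(1,\dots,n_\g)$:
\[
\begin{array}{c|ccccc}
\g&A_r&B_r,\ C_r\ (r\geq2),\ \ D_r\ (r\geq4)&G_2,\ E_6&F_4,\ E_7&E_8\\ \hline
n_\g&1&2&3&4&6\\
N_\g&1&2&6&12&60
\end{array}
\]

\begin{Theorem}\label{lie}
Let $\g$ be any simple Lie algebra and let $s\equiv k\bmod2$. Let $\epsilon\in\{1,2\}$ be the order of $k\rho^\vee$ modulo the coroot lattice.
\begin{itemize}
\item[$(i)$] The series $\zeta^s_\g(k)$ is quasi-modular of weight at most $(k+s)|\Delta_+|$, and
\[
\zeta^s_\g(k)\in\sum_{m=1}^{n_\g}\QM(\Gamma_{\epsilon,m})\subset\QM(\Gamma_{\epsilon,N_\g}).
\]
\item[$(ii)$] If $k$ is even, the level is exactly $N_\g$. That is, $\zeta^s_\g(k)\in\QM(\Gamma_1(N_\g))$, and $\zeta^s_\g(k)\in\QM(\Gamma(L))$ only if $N_\g\mid L$.
\end{itemize}
\end{Theorem}

In view of \eqref{char}, this decides \cite[Conjecture~1.6]{Mi}.

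\begin{Corollary}
For all $\g$ and $b\geq3$, the series $\eta^{m_{\g,b}}{\rm ch}[\mathbf V_{\g,b}]$ is quasi-modular. For even $b$, it lies in $\C[E_2,E_4,E_6]$ if and only if $\g$ is of type $A$.
\end{Corollary}

Theorem~\ref{lie} is a case of a statement about arbitrary arrangements. Let $\Lambda$ now be any lattice of rank $r$, with dual lattice $\Lambda^*$, and let $V=\Lambda\otimes\R$. Let $X=(\alpha_1,\dots,\alpha_n)$ be a list of non-zero vectors of $\Lambda^*$ that spans $V^*$; repetitions are allowed. Call $\lambda\in V$ \emph{regular} if $\alpha_j(\lambda)\neq0$ for all $j$. Let $P$ be a polynomial on $V$, and let $\kappa$ be a rational point in the interior of the zonotope $\Pi=\sum_j[0,1]\alpha_j$. Define
\begin{equation}\label{Z}
Z=\sum_{\lambda\in\Lambda\text{ regular}}\frac{P(\lambda)\,q^{\kappa(\lambda)}}{\prod_{j=1}^n(1-q^{\alpha_j(\lambda)})}.
\end{equation}
The summand has $q$-order $\kappa(\lambda)-\min_{\mu\in\Pi}\mu(\lambda)$. Thus the condition on $\kappa$ says precisely that this order grows linearly in $|\lambda|$.

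For $p\in V/\Lambda$, put $X_p=\{j:\alpha_j(p)\in\Z\}$. We call $p$ a \emph{vertex} if the $\alpha_j$ with $j\in X_p$ span $V^*$. There are finitely many vertices, and each has finite order $o(p)$ in $V/\Lambda$. Let $N$ be the least common multiple of these orders. The next theorem establishes Zagier's principle, with no parity assumption.

\begin{Theorem}\label{general}
Let $\epsilon$ be the order of $\kappa$ in $V^*/\Lambda^*$. Then $Z=\sum_pZ_p$, summed over the vertices, where $Z_p\in\QM(\Gamma_{\epsilon,o(p)})$ has weight at most $\deg P+|X_p|$. In particular, $Z\in\QM(\Gamma_{\epsilon,N})$.
\end{Theorem}

\begin{Theorem}\label{level}
Suppose that every vector of $X$ occurs an even number of times and that $\kappa=\frac12\sum_j\alpha_j$. Suppose also that $P=1$, or that $P\neq0$ is homogeneous, non-negative on $V$, and zero at all non-regular points. Then $Z\in\QM(\Gamma(L))$ if and only if $N\mid L$.
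\end{Theorem}

For instance, $X=(2,2)$ on $\Lambda=\Z$ has vertices $0$ and $\frac12$, and $P=1$, $\kappa=2$ give $Z=\frac1{12}(1-E_2(2\tau))$.

Our last result concerns modular linear differential equations (MLDEs). Put $\mathsf D_m=q\frac{\rm d}{{\rm d}q}-\frac m{12}E_2$ and $\mathsf D^{(i)}=\mathsf D_{2i-2}\cdots\mathsf D_2\mathsf D_0$. A \emph{monic MLDE} is an equation $\mathsf D^{(M)}\chi+\sum_{i<M}g_i\mathsf D^{(i)}\chi=0$ in which $g_i$ is a modular form of weight $2(M-i)$ on $\SL$.

\begin{Theorem}\label{mlde}
For all $\g$ and $b\geq3$, the character ${\rm ch}[\mathbf V_{\g,b}]$ satisfies a monic MLDE.
\end{Theorem}

This proves \cite[Conjecture~3.10\,(2)]{Mi} in a strong form. Such equations are known for quasi-lisse vertex operator algebras \cite{AK}, and Arakawa conjectured that $\mathbf V_{\g,b}$ is quasi-lisse \cite{Ar}. Our proof does not use this property. In Section~\ref{punct} we also treat Schur indices for any genus and arbitrary regular punctures.

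The method is to expand the summand of \eqref{Z} in partial fractions before summing. The coefficients of the expansion do not depend on $\tau$, and each resulting sum factors into Kronecker functions. Partial fractions of this kind belong to the theory of toric arrangements, developed by Szenes \cite{Sz}, Szenes--Vergne \cite{SV} and De Concini--Procesi \cite{DP}. Deforming the hyperplanes and then taking a constant term is familiar from multiple Bernoulli series; see Brion--Vergne \cite{BV}. The passage from a Weyl chamber to the whole lattice is Zagier's \cite{Z2}, and is also the starting point of \cite{MvI}.

\section{Lattice sums and quasi-modular forms}

In this section we prove Theorem~\ref{general}. We first fix the rings in which we compute and recall the one special function that we need.

\subsection{The Kronecker function}

Let $\QM_\infty$ be the union of all the rings $\QM(\Gamma)$. It is graded by weight, and it is a polynomial ring in $E_2$ over the modular forms \cite{KZ}. The \emph{depth} is the degree in $E_2$. The group $\SL$ acts by graded ring automorphisms $f\mapsto f|\gamma$, through the slash action on modular forms and fixing $E_2$. The invariants of $\Gamma$ form $\QM(\Gamma)$. We also use the derivation $\mathfrak d=-\frac3{\pi^2}\,\partial/\partial E_2$.

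We work with power series over $\QM_\infty$ in finitely many variables, with all non-zero complex linear forms inverted. Such a series is a sum of homogeneous components, and linear operators on $\QM_\infty$ act on it coefficientwise. After ordering the variables, we can expand it as an iterated Laurent series, and we write $\CT$ for the constant term. The map $\CT$ commutes with the coefficientwise operators and depends only on the component of degree zero. It is the usual constant term when the denominator is a monomial.

The Kronecker function is
\begin{equation}\label{F}
F(x,y;\tau)=\sum_{m\in\Z}\frac{\e(my)}{1-\e(x)q^m},\qquad 0<\Im y<\Im\tau .
\end{equation}
We use the following classical facts \cite[Section~3]{Z1}. The function $F$ continues meromorphically to $\C^2$, with simple poles along $x\in\Z\tau+\Z$ and $y\in\Z\tau+\Z$. For $|\Im x|,|\Im y|<\Im\tau$,
\begin{equation}\label{Fq}
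F=\frac1{1-\e(x)}+\frac{\e(y)}{1-\e(y)}+\sum_{l,m\geq1}\bigl(\e(lx+my)-\e(-lx-my)\bigr)q^{lm}.
\end{equation}
It satisfies $F(x,y+1)=F(x,y)$ and $F(x,y+\tau)=\e(-x)F(x,y)$. For $\gamma=\mat abcd\in\SL$ and $J=c\tau+d$,
\[
F(x/J,y/J;\gamma\tau)=J\,\e(cxy/J)\,F(x,y;\tau).
\]
For a row vector $\mathbf t=(t_1,t_2)\in\mathbb Q^2$, put $F_{\mathbf t}(x,y)=\e(t_1x)F(x,y+t_1\tau+t_2)$. This depends only on $\mathbf t$ modulo $\Z^2$, and $xyF_{\mathbf t}$ is holomorphic at the origin.

\begin{Lemma}\label{kron}
The coefficient of $x^iy^j$ in $F_{\mathbf t}$ is a quasi-modular form of weight $i+j+1$. Moreover, $F_{\mathbf t}|\gamma=F_{\mathbf t\gamma}$ and $\mathfrak dF_{\mathbf t}=xyF_{\mathbf t}$.
\end{Lemma}

\begin{proof}
Write $\mathbf t\gamma=(t_1',t_2')$. Then $t_1\gamma\tau+t_2=(t_1'\tau+t_2')/J$ and $t_1+c(t_1'\tau+t_2')=t_1'J$. Hence
\[
F_{\mathbf t}(x/J,y/J;\gamma\tau)=J\,\e(cxy/J)\,F_{\mathbf t\gamma}(x,y;\tau).
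\]
Since $E_2(\gamma\tau)=J^2E_2+\frac{6}{\pi\ii}cJ$, the functions $\tilde F_{\mathbf t}=\exp\bigl(\frac{\pi^2}3E_2xy\bigr)F_{\mathbf t}$ obey the same law without the factor $\e(cxy/J)$. Taking $0\leq t_1<1$ in \eqref{Fq} shows that their Laurent coefficients are bounded as $\Im\tau\to\infty$, for every $\mathbf t$. So these coefficients are modular forms of weight $i+j+1$, on $\Gamma(L)$ if $L\mathbf t\in\Z^2$. All the claims follow.
\end{proof}

\subsection{Partial fractions}

A \emph{basis} is a set $B\subset\{1,\dots,n\}$ such that $(\alpha_i)_{i\in B}$ is a basis of $V^*$. Let $(\beta_i)_{i\in B}$ be the dual basis of $V$, and put
\[
\Z B=\sum_{i\in B}\Z\alpha_i,\qquad \Lambda_B=\sum_{i\in B}\Z\beta_i,\qquad \Pi_B=\sum_{i\in B}[0,1]\alpha_i,\qquad d_B=[\Lambda^*:\Z B].
\]
The vertices $p$ with $B\subset X_p$ form the group $\Lambda_B/\Lambda$, which is dual to $\Lambda^*/\Z B$. We fix a representative in $V$ of each vertex. For $u\in\C^n$, put
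\[
v_B=\sum_{i\in B}u_i\beta_i,\qquad \ell_{B,j}(u)=u_j-\alpha_j(v_B)\quad(j\notin B).
\]
The $\ell_{B,j}$ are non-zero linear forms in $u$.

Call $\xi\in V^*$ \emph{admissible} if, for all $0<t\leq1$, the point $\kappa+t\xi$ lies in the interior of $\Pi$ and on no $\Lambda^*$-translate of a hyperplane spanned by vectors of $X$. Every sufficiently short vector in a generic direction is admissible. Fix such a $\xi$. The set $M_B=\{\mu\in\Lambda^*+\kappa:\mu+\xi\in\Pi_B\}$ is then a system of representatives for $(\Lambda^*+\kappa)/\Z B$. For $z\in V\otimes\C$, define
\[
K_B(z)=\frac1{d_B}\,\frac{\sum_{\mu\in M_B}\e(\mu(z))}{\prod_{i\in B}(1-\e(\alpha_i(z)))},\qquad
R_u(z)=\frac{\e(\kappa(z))}{\prod_{j=1}^n(1-\e(u_j+\alpha_j(z)))}.
\]

\begin{Lemma}\label{pf}
For small $u$ with all $\ell_{B,j}(u)\neq0$, we have
\[
R_u(z)=\sum_p\sum_{B\subset X_p}C_{B,p}(u)\,K_B(z+v_B-p),\qquad
C_{B,p}(u)=\frac{\e(\kappa(p-v_B))}{\prod_{j\notin B}\bigl(1-\e(\alpha_j(p)+\ell_{B,j}(u))\bigr)} .
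\]
\end{Lemma}

\begin{proof}
Let $\mathcal W$ be the span of the functions $\e(\mu(z))$ with $\mu\in\Lambda^*+\kappa$ and $\mu+\xi\in\Pi$. The zonotope $\Pi$ is tiled by $\Lambda^*$-translates of the parallelepipeds $\Pi_B$, one for each basis \cite{Sh}. Hence $\dim\mathcal W=\sum_Bd_B$, which is the number of pairs $(B,p)$. For each pair, the function
\[
\phi_{B,p}(z)=K_B(z+v_B-p)\prod_{j=1}^n\bigl(1-\e(u_j+\alpha_j(z))\bigr)
\]
lies in $\mathcal W$, because the factors with $j\in B$ cancel the denominator of $K_B$.

Evaluate $\phi_{B,p}$ at $z=p'-v_{B'}$, where $(B',p')$ is any pair. If $B'\neq B$, the factor indexed by any $j\in B'\setminus B$ vanishes. If $B'=B$ and $p'\neq p$, the character sum $\sum_{\mu\in M_B}\e(\mu(p'-p))$ vanishes. If $(B',p')=(B,p)$, the value is the denominator of $C_{B,p}(u)$, which is non-zero. So the $\phi_{B,p}$ form a basis of $\mathcal W$. Since $\e(\kappa(z))\in\mathcal W$, evaluation at the same points gives $\e(\kappa(z))=\sum C_{B,p}\phi_{B,p}$.
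\end{proof}

\subsection{Summation over the lattice}

For $p',p''\in\Lambda_B$, $v\in V\otimes\C$ and $w\in V^*\otimes\C$, define
\begin{equation}\label{fB}
f_B^{p',p''}(v,w)=\frac1{d_B^2}\sum_{\substack{\mu\in(\Lambda^*+\kappa)/\Z B\\ \nu\in\Lambda^*/\Z B}}\e\bigl(\mu(p'')-\nu(p')\bigr)\prod_{i\in B}F_{(\mu(\beta_i),\nu(\beta_i))}\bigl(\alpha_i(v),w(\beta_i)\bigr).
\end{equation}

\begin{Lemma}\label{sum}
We have
\begin{itemize}
\item[$(i)$] If $\Im w/\Im\tau$ is close to $\xi$, then $\sum_{\lambda\in\Lambda+p'}\e(w(\lambda))K_B(\lambda\tau+p''+v)=f_B^{p',p''}(v,w)$.
\item[$(ii)$] The component of degree $D$ of $f=f_B^{p',p''}$ has coefficients of weight $D+r$, and $\mathfrak df=w(v)f$.
\item[$(iii)$] The series $f_B^{0,-p}$ is invariant under $\Gamma_{\epsilon,o(p)}$.
\item[$(iv)$] If $\kappa\in\Lambda^*$, then $f_B^{p',p''}|\gamma=f_B^{ap'+cp'',\,bp'+dp''}$ for all $\gamma=\mat abcd\in\SL$.
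\end{itemize}
\end{Lemma}

\begin{proof}
On $\Lambda_B$, the indicator function of $\Lambda+p'$ is $d_B^{-1}\sum_\nu\e(\nu(\lambda-p'))$. Insert it and write $\lambda=\sum m_i\beta_i$. For fixed $\mu\in M_B$ and $\nu$, the sum over the $m_i$ is
\[
\e\bigl(\mu(p''+v)-\nu(p')\bigr)\prod_{i\in B}F\bigl(\alpha_i(v),(w+\mu\tau+\nu)(\beta_i)\bigr).
\]
The series \eqref{F} converge here because $0<(\mu+\xi)(\beta_i)<1$. Since $\mu(v)=\sum_i\mu(\beta_i)\alpha_i(v)$, this gives (i). Part (ii) follows from Lemma~\ref{kron} and $w(v)=\sum_iw(\beta_i)\alpha_i(v)$.

By Lemma~\ref{kron}, $\gamma$ replaces $(\mu,\nu)$ in the product in \eqref{fB} by $(\mu',\nu')=(a\mu+c\nu,\,b\mu+d\nu)$. If $\gamma\in\Gamma_{\epsilon,o(p)}$, this permutes the index set, and $\mu'(p)-\mu(p)=(a-1)\mu(p)+c\nu(p)$ is an integer. This proves (iii). If $\kappa\in\Lambda^*$, every $\gamma$ permutes the index set, and (iv) follows from
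\[
\mu(p'')-\nu(p')=\mu'(bp'+dp'')-\nu'(ap'+cp'').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume that $P$ is homogeneous of degree $\delta$. Consider
\[
S(u,w)=\sum_{\lambda\in\Lambda}\e(w(\lambda))\,R_u(\lambda\tau),
\]
where the non-regular points are now included. After multiplication by $u_1\cdots u_n$, this series converges normally for small $u$ and for $\kappa+\Im w/\Im\tau$ in the interior of $\Pi$. That domain is convex, and it contains both $w=0$ and the points with $\Im w/\Im\tau=\xi$. Lemmas~\ref{pf} and~\ref{sum}\,(i) and analytic continuation therefore give, near the origin,
\begin{equation}\label{S}
S(u,w)=\sum_p\sum_{B\subset X_p}C_{B,p}(u)\,f_B^{0,-p}(v_B,w).
\end{equation}

Let $D_w=\frac1{2\pi\ii}\partial_w$, so that $P(D_w)\e(w(\lambda))=P(\lambda)\e(w(\lambda))$. Put $H(u)=\e\bigl(\frac12\sum_ju_j\bigr)$. We claim that
\[
Z=\CT\,H(u)P(D_w)S(u,w).
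\]
Indeed, a regular $\lambda$ contributes its term in \eqref{Z}. If $\alpha_j(\lambda)=0$, the term of $\lambda$ depends on $u_j$ only through $\e(u_j/2)/(1-\e(u_j))$. This function is odd, so its constant term is zero.

By \eqref{S}, we obtain $Z=\sum_pZ_p$ with
\begin{equation}\label{Zp}
Z_p=\CT\sum_{B\subset X_p}H(u)C_{B,p}(u)\,P(D_w)f_B^{0,-p}(v_B,w).
\end{equation}
The factor $HC_{B,p}$ does not depend on $\tau$, so $Z_p\in\QM(\Gamma_{\epsilon,o(p)})$ by Lemma~\ref{sum}\,(iii). The components of $HC_{B,p}$ have degree $-l$ with $l\leq|X_p|-r$. In \eqref{Zp}, the component of degree $-l$ pairs only with the component of $f_B^{0,-p}$ of degree $\delta+l$. The latter has weight $\delta+l+r\leq\delta+|X_p|$.
\end{proof}

\section{The exact level}

Here we prove Theorem~\ref{level}, and we assume its hypotheses throughout. In particular, $\kappa\in\Lambda^*$. We identify the top weight part of each $Z_p$ as a lattice sum, and then use positivity to rule out cancellation between vertices.

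\subsection{The top weight part at a vertex}

Fix a vertex $p$. Write $Y=X_p$ and $\delta=\deg P$, and for $B\subset Y$ put $C_B^0(u)=\prod_{j\in Y\setminus B}(-2\pi\ii\,\ell_{B,j}(u))^{-1}$. The lowest component of $HC_{B,p}$ is $c_pC_B^0$, where
\begin{equation}\label{cp}
c_p=\prod_{j\notin Y}\frac{\ii}{2\sin\pi\alpha_j(p)}\in\ii^{\,n-|Y|}\,\R_{>0}.
\end{equation}
Both the formula and the sign use that all multiplicities are even. For $p',p''\in\Z p$, put
\[
G^{p',p''}=\sum_{B\subset Y}C_B^0(u)f_B^{p',p''}(v_B,w),\qquad g_p^{p',p''}=\CT\,P(D_w)G^{p',p''}.
\]
By \eqref{Zp}, the component of $Z_p$ of weight $\delta+|Y|$ is $c_p\,g_p^{0,-p}$. By Lemma~\ref{sum}\,(iv),
\begin{equation}\label{gtrans}
g_p^{p',p''}|\gamma=g_p^{ap'+cp'',\,bp'+dp''}.
\end{equation}
Put $Q_u(z)=\prod_{j\in Y}\bigl(-2\pi\ii(u_j+\alpha_j(z))\bigr)^{-1}$, and let
\[
\psi(z)=\sideset{}{'}\sum_{\lambda'\in\Lambda}Q_0(z+\lambda'),
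\]
where terms with a vanishing denominator are omitted. Sums of this type converge absolutely, because the vectors indexed by $Y$ include two copies of a basis.

\begin{Lemma}\label{top}
For $\Im\tau\geq1$, we have
\[
g_p^{p',p''}=\sum_{\lambda\in\Lambda+p'}P(\lambda)\,\psi(\lambda\tau+p'').
\]
Moreover, $|\psi(\lambda\tau+p'')|\leq C|q|^{\theta|\lambda|}$, with constants $C,\theta>0$ independent of $\lambda$ and $\tau$.
\end{Lemma}

\begin{proof}
We start from the elementary identity
\begin{equation}\label{ratpf}
Q_u(z)=\sum_{B\subset Y}C_B^0(u)\prod_{i\in B}\frac1{-2\pi\ii\,\alpha_i(z+v_B)}.
\end{equation}
To see it, note that for generic $u$ a linear dependence among the $\alpha_j$ yields a relation $\sum t_j(u_j+\alpha_j)=1$. Multiplying by this relation shortens the denominators without changing their span, until only bases remain. The coefficient of $B$ is found by clearing its denominator and setting $z=-v_B$.

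Next we sum \eqref{ratpf} over translates. Suppose that $u_j+\alpha_j(z)\notin\Z$ for $j\in Y$. On the torus $V^*/\Lambda^*$, normalized to have volume one, consider the bounded function
\[
\varphi_B(\xi')=\frac1{d_B}\,\frac{\sum_{\mu\in\Lambda^*\cap(\Pi_B-\xi')}\e\bigl((\mu+\xi')(z+v_B)\bigr)}{\prod_{i\in B}\bigl(1-\e(\alpha_i(z+v_B))\bigr)}.
\]
For $\lambda'\in\Lambda$, unfolding the integral to $\Pi_B$, which has volume $d_B$, gives
\[
\int\varphi_B(\xi')\,\e(\xi'(\lambda'))\,{\rm d}\xi'=\prod_{i\in B}\frac1{-2\pi\ii\,\alpha_i(z+\lambda'+v_B)}.
\]
By \eqref{ratpf}, the Fourier coefficients of $\sum_BC_B^0\varphi_B$ are the numbers $Q_u(z+\lambda')$. They are absolutely summable, so this function equals its Fourier series wherever it is continuous. Take $\xi'=t\xi$ and let $t\to0^+$. For every admissible $\xi$, we get
\begin{equation}\label{Psi}
\Psi_u(z):=\sum_{\lambda'\in\Lambda}Q_u(z+\lambda')=\sum_{B\subset Y}C_B^0(u)K_B(z+v_B).
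\end{equation}

Now let $u$ run over a torus $|u_j|=\varrho_j<\frac12$ on which no $\ell_{B,j}$ vanishes; rapidly decreasing radii will do. There $|1-\e(u_i)q^m|$ is at least a constant multiple of $\max(1,|q|^m)$, for all $m\in\Z$ and $\Im\tau\geq1$. Since $\mu+\xi\in\Pi_B$ for $\mu\in M_B$, it follows that
\[
|K_B(\lambda\tau+p''+v_B)|\leq C|q|^{-\xi(\lambda)}.
\]
The left side of \eqref{Psi} does not depend on $\xi$. Using finitely many admissible vectors that positively span $V^*$, we obtain $|\Psi_u(\lambda\tau+p'')|\leq C|q|^{\theta|\lambda|}$ on the torus.

Every non-zero number $\alpha_j(\lambda\tau+p''+\lambda')$ with $j\in Y$ lies in $\Z\tau+\Z$, and so has modulus at least one. Hence $\prod_{j\in Y}u_j\cdot\Psi_u(\lambda\tau+p'')$ is holomorphic on the polydisc, where it obeys a bound of the same form. By \eqref{Psi} and Lemma~\ref{sum}\,(i), applied with a short $\xi$,
\[
G^{p',p''}=\sum_{\lambda\in\Lambda+p'}\e(w(\lambda))\,\Psi_u(\lambda\tau+p''),
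\]
and this series converges normally near the origin after multiplication by $\prod_{j\in Y}u_j$. We may thus take constant terms termwise. The constant term of $1/(u_j+x)$ is $1/x$ if $x\neq0$, and $0$ if $x=0$. This turns $\Psi_u$ into $\psi$, and Cauchy's estimate gives the bound.
\end{proof}

\subsection{Positivity at the cusps}

\begin{Lemma}\label{pos}
We have
\begin{itemize}
\item[$(i)$] Let $P=1$. As $\Im\tau\to\infty$, the form $g_p^{p',p''}$ tends to an element of $\ii^{|Y|}\R_{>0}$ if $p'\in\Lambda$, and to $0$ otherwise.
\item[$(ii)$] Let $P\neq1$. Then $g_p^{p,0}$ has non-negative Fourier coefficients, and some exponent in $\frac1{o(p)}+\Z$ occurs with a positive coefficient.
\end{itemize}
\end{Lemma}

\begin{proof}
In (i), Lemma~\ref{top} shows that only $\lambda=0$ survives in the limit. Since multiplicities are even, every term of $\psi(p'')$ lies in $\ii^{|Y|}\R_{>0}$.

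In (ii), only regular $\lambda\in\Lambda+p$ contribute. Fix one, and change the signs of the $\alpha_j$, $j\in Y$, so that $\alpha_j(\lambda)>0$. This does not change $Q_0$. Let $T_\lambda$ be the density of the image of Lebesgue measure under the map $\R_{\geq0}^Y\to V^*$, $(t_j)\mapsto\sum t_j\alpha_j$. From $(-2\pi\ii z)^{-1}=\int_0^\infty\e(tz)\,{\rm d}t$ for $\Im z>0$, we get
\[
Q_0(\lambda\tau+x)=\int_{V^*}T_\lambda(\mu)\,q^{\mu(\lambda)}\e(\mu(x))\,{\rm d}\mu,\qquad x\in V.
\]
The left side is integrable in $x$, so $T_\lambda$ is continuous. It is non-negative, has polynomial growth, and is supported on the cone generated by these $\alpha_j$. It is positive in the interior of that cone. Poisson summation and Lemma~\ref{top} give
\[
g_p^{p,0}=\sum_{\lambda\in\Lambda+p\text{ regular}}P(\lambda)\sum_{\mu\in\Lambda^*}T_\lambda(\mu)\,q^{\mu(\lambda)}.
\]
All coefficients here are non-negative. Choose $\lambda\in\Lambda+p$ with $P(\lambda)>0$. The map $\mu\mapsto\mu(p)$ sends $\Lambda^*$ onto $\frac1{o(p)}\Z/\Z$, and each of its fibers meets every non-empty open cone. So there is a $\mu$ with $T_\lambda(\mu)>0$ and $\mu(\lambda)\in\frac1{o(p)}+\Z$.
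\end{proof}

\begin{proof}[Proof of Theorem~\ref{level}]
If $N\mid L$, then $Z\in\QM(\Gamma_1(N))\subset\QM(\Gamma(L))$ by Theorem~\ref{general}. Suppose instead that $Z\in\QM(\Gamma(L))$ and $N\nmid L$. Among the vertices with $o(p)\nmid L$, let $\mathcal P$ be the set of those for which $|X_p|$ takes its largest value $n_0$.

Consider the component of $Z$ of weight $\delta+n_0$. Vertices with $o(p)\mid L$ contribute elements of $\QM(\Gamma(L))$. The other vertices outside $\mathcal P$ contribute nothing. Therefore
\[
g=\sum_{p\in\mathcal P}c_p\,g_p^{0,-p}\in\QM(\Gamma(L)).
\]
By \eqref{cp}, all the $c_p$ in this sum have the same argument.

If $P=1$, then $g$ has a non-zero constant term by Lemma~\ref{pos}\,(i). But \eqref{gtrans} gives
\[
g=g|\mat10L1=\sum_{p\in\mathcal P}c_p\,g_p^{-Lp,-p},
\]
and this has constant term zero because $Lp\notin\Lambda$. This is a contradiction.

If $P\neq1$, then $g|\mat01{-1}0=\sum_{p\in\mathcal P}c_p\,g_p^{p,0}$. Since $\Gamma(L)$ is normal, this form lies in $\QM(\Gamma(L))$, so it is a power series in $q^{1/L}$. By Lemma~\ref{pos}\,(ii), it contains an exponent with denominator $o(p)\nmid L$, again a contradiction.
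\end{proof}

\section{Depth and modular differential equations}

We return to the general setting of \eqref{Z}. Beem, Razamat and Singh \cite{BRS} observed that an MLDE for a quasi-modular form divided by a power of $\eta$ forces an inequality between weight and depth. We prove this inequality and then deduce the MLDE from it.

Let $\mathcal H$ be the set of distinct hyperplanes $\ker\alpha_j$. For $h\in\mathcal H$, choose a linear form $x_h$ with kernel $h$, and let $k_h$ be the number of $j$ with $\ker\alpha_j=h$.

\begin{Theorem}\label{depth}
Let $P$ be homogeneous of degree $\delta$ and divisible by $\prod_hx_h^{k_h+1}$. Then $Z=\sum_{l=0}^{n-r}Z_{[l]}$, where $Z_{[l]}$ has weight $\delta+r+l$ and depth at most $l$.
\end{Theorem}

\begin{proof}
Put $S^\circ(v,w)=\sum_{\lambda\in\Lambda}\e(w(\lambda))R_0(\lambda\tau+v)$. Fix a generic $u^0\in\C^n$ and let $v_B^0=v_B(u^0)$. Substitute $u_j=\alpha_j(v)+\sigma u_j^0$ in \eqref{S}. Then $v_B=v+\sigma v_B^0$ and $C_{B,p}(u)=\e(-\kappa(v))C_{B,p}(\sigma u^0)$. The last factor has a pole of order at most $n-r$ at $\sigma=0$. Taking the constant term in $\sigma$, we find
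\begin{equation}\label{Sl}
S^\circ=\sum_{l=0}^{n-r}S_l,\qquad S_l=\sum_{B,p}a_{B,p,l}\,\partial_B^{\,l}f_B^{0,-p}(v,w).
\end{equation}
Here the $a_{B,p,l}$ are complex numbers, and $\partial_B$ is the derivative in $v$ along $v_B^0$. By Lemma~\ref{sum}\,(ii), the component of $S_l$ of degree $D$ has weight $D+r+l$. So $S_l$ is obtained from $S^\circ$ by a weight projection in each degree.

Let $\cO=\QM_\infty[[v,w,t]]$, where $t$ is a new variable. Write $x_h$ for $x_h(v)$, and put
\[
A_h=x_h(\partial_w),\qquad x=\prod_hx_h^{k_h},\qquad \cO_h=x_h^{k_h}x^{-1}\cO .
\]
Thus $\cO_h$ consists of the elements of $x^{-1}\cO$ with no pole along $h$, and $\bigcap_h\cO_h=\cO$. The defining series shows that $S^\circ\in x^{-1}\cO$. It also shows that $A_hS^\circ\in\cO_h$, because $A_h$ kills the terms with $\lambda\in h$. Both properties pass to $S_l$, and then to $\exp(t\mathfrak d)S_l$. In particular, $P(D_w)S_l\in\cO$. Let $Z_{[l]}$ be its value at the origin. This form has weight $\delta+r+l$, and $\sum_lZ_{[l]}=Z$ because $P$ vanishes at non-regular points.

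To bound the depth, put $U=\exp(-tw(v))\exp(t\mathfrak d)S_l$. By Lemma~\ref{sum}\,(ii) and \eqref{Sl},
\[
U=\sum_{B,p}a_{B,p,l}\,\bigl(\partial_B+t\,w(v_B^0)\bigr)^lf_B^{0,-p},
\]
which is a polynomial of degree at most $l$ in $t$. Conjugation by $\exp(tw(v))$ turns $\partial_w$ into $\partial_w+tv$. Hence $U\in x^{-1}\cO$, $(A_h+tx_h)U\in\cO_h$, and
\begin{equation}\label{expZ}
(2\pi\ii)^\delta\exp(t\mathfrak d)Z_{[l]}=\bigl[P(\partial_w+tv)U\bigr]_{v=w=0}.
\end{equation}

The operators $A_h$ and $x_h$ commute and preserve $\cO_h$, so $A_h^{j}U\equiv(-tx_h)^jU$ modulo $\cO_h$. Therefore $x_h^iA_h^jU\in\cO_h$ whenever $i+j\geq k_h$. If $i+j=k_h+1$ and $i\geq1$, it even lies in $x_h\cO_h$.

Now write $P=P'\prod_hx_h^{k_h+1}$ and expand $\prod_h(A_h+tx_h)^{k_h+1}U$ by the binomial theorem. Every term lies in each $\cO_h$, hence in $\cO$. Every term other than $\prod_hA_h^{k_h+1}U$ is divisible in $\cO$ by some $x_h$, and so vanishes at $v=0$. Applying $P'(\partial_w+tv)$ and setting $v=0$, we see that the right side of \eqref{expZ} equals $[P(\partial_w)U]_{v=w=0}$. This has degree at most $l$ in $t$, so $\mathfrak d^{l+1}Z_{[l]}=0$.
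\end{proof}

The next step is a Noetherian argument of the kind used by Zhu \cite{Zhu}.

\begin{Corollary}\label{mldeZ}
Under the hypotheses of Theorem~\ref{depth}, $\eta^{-2(\delta+r)}Z$ satisfies a monic MLDE.
\end{Corollary}

\begin{proof}
Let $\Gamma=\Gamma_{\epsilon,N}$ and $m_0=\delta+r$. Write $\QM_m^{\leq l}$ for the forms on $\Gamma$ of weight $m$ and depth at most $l$, and put
\[
\mathcal N_m=\bigoplus_{l=0}^{n-r}\QM_{m+l}^{\leq l}.
\]
Theorem~\ref{depth} says that $Z\in\mathcal N_{m_0}$. If $f$ is modular of weight $m+l-2i$, then $\mathsf D_m(fE_2^i)$ equals $\frac{l-i}{12}fE_2^{i+1}$ plus terms of depth at most $i$. Hence $\mathsf D_m\mathcal N_m\subset\mathcal N_{m+2}$.

The graded module $\bigoplus_m\mathcal N_m$ is a finite direct sum of shifted copies of $M(\Gamma)$. It is therefore finitely generated over the Noetherian ring $\C[E_4,E_6]$; see \cite{MM}. So the submodule generated by the elements
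\[
Z^{(i)}=\mathsf D_{m_0+2i-2}\cdots\mathsf D_{m_0}Z\in\mathcal N_{m_0+2i},\qquad i\geq0,
\]
is generated by finitely many of them. This gives a homogeneous relation $Z^{(M)}+\sum_{i<M}g_iZ^{(i)}=0$. Finally, $q\frac{\rm d}{{\rm d}q}\eta=\frac1{24}E_2\eta$ implies that $\mathsf D^{(i)}(\eta^{-2m_0}Z)=\eta^{-2m_0}Z^{(i)}$.
\end{proof}

\section{Multiple $q$-zeta values of Lie algebras and Schur indices}

We now specialize to root systems. From here on, $\Lambda$ is the weight lattice of $\g$, so $\Lambda^*$ is the coroot lattice. The list $X$ consists of the positive coroots, with positive multiplicities.

\subsection{Root systems and class-$\mathcal S$ characters}

\begin{Lemma}\label{vert}
The orders of the vertices are exactly $1,2,\dots,n_\g$. In particular, $N=N_\g$.
\end{Lemma}

\begin{proof}
The hyperplanes $\langle x,\alpha^\vee\rangle=m$, $m\in\Z$, are the mirrors of the affine Weyl group generated by $W$ and the root lattice. This group preserves orders in $V/\Lambda$. Let $\sum n_i\alpha_i^\vee$ be the highest root of the dual root system, and let $\omega_i$ be the fundamental weights. The simplex with corners $0$ and $\omega_i/n_i$ is a fundamental domain \cite[Chapter~VI, \S2]{Bo}. The points lying on $r$ independent mirrors are exactly the conjugates of its corners, and $\omega_i/n_i$ has order $n_i$. By the tables in \cite{Bo}, the numbers $1,n_1,\dots,n_r$ take precisely the values $1,\dots,n_\g$.
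\end{proof}

\begin{proof}[Proof of Theorems~\ref{lie} and~\ref{mlde}]
Take each positive coroot $k$ times. Let $\kappa=k\rho^\vee$, which is the center of $\Pi$, and let $P(\lambda)=\prod_{\alpha\in\Delta_+}\langle\lambda,\alpha^\vee\rangle^s$. Since $s\equiv k\bmod 2$, the function $m\mapsto m^sq^{km/2}(1-q^m)^{-k}$ is even. So the summand of \eqref{Z} is $W$-invariant. The regular weights are the disjoint union of the $W$-translates of $\Lambda_++\rho$, whence $Z=|W|\,\zeta_\g^s(k)$.

Theorem~\ref{lie} now follows from Theorems~\ref{general} and~\ref{level} and Lemma~\ref{vert}. For Theorem~\ref{mlde}, take $s=b$ and $k=b-2$. Then $s\geq k+1$ and $2(\deg P+r)=m_{\g,b}$, so Corollary~\ref{mldeZ} applies to \eqref{char}.
\end{proof}

\begin{Remark}
One may let $k_\alpha\geq1$ and $s_\alpha\equiv k_\alpha\bmod2$ depend on $\alpha$ in \eqref{zeta}. The sum of the resulting series over the $W$-translates of the parameters is again of the form $Z$, with $\kappa=\frac12\sum k_\alpha\alpha^\vee$. Thus the symmetrized sums of \cite[Conjecture~1.5\,(i)]{Mi} and \cite{MvI} are quasi-modular in every type. Their level is exactly $N_\g$ if all $k_\alpha$ are even and the $s_\alpha$ are all zero or all positive.
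\end{Remark}

\subsection{Higher genus and arbitrary punctures}\label{punct}

For a dominant $h\in\Lambda^*$ and the irreducible module $V(\lambda)$, put
\[
\chi_\lambda(h)=\operatorname{tr}_{V(\lambda)}q^{h/2}\cdot\prod_{\alpha(h)>0}\bigl(q^{\alpha(h)/4}-q^{-\alpha(h)/4}\bigr),
\]
where the product is over roots. Given dominant $h_1,\dots,h_b\in\Lambda^*$ and a genus $g\geq0$ with $k=2g-2+b\geq1$, define
\[
I=\sum_{\lambda\in\Lambda_+}\ \prod_{i=1}^b\chi_\lambda(h_i)\prod_{\alpha\in\Delta_+}\Bigl(\frac{q^{m_\alpha/2}}{1-q^{m_\alpha}}\Bigr)^k .
\]
When the $h_i$ come from $\mathfrak{sl}_2$-triples, $I$ is the usual expression \cite{GRRY} for the unflavored Schur index of the class-$\mathcal S$ theory with these punctures, up to a sign, a power of $q$ and an eta quotient. Quasi-modularity was observed for many such indices of type $A$ in \cite{BRS}.

\begin{Corollary}
Suppose that $2k\rho^\vee-\sum_ih_i$ has positive coefficients in the basis of simple coroots. Then $I\in\QM(\Gamma_{2,N_\g})$.
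\end{Corollary}

\begin{proof}
The Weyl character formula at the possibly singular element $q^{h/2}$ reads
\[
\chi_\lambda(h)=\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\,P_h(\sigma(\lambda+\rho))\,q^{\langle\sigma(\lambda+\rho),h\rangle/2},
\]
where $P_h$ is a constant times the product of the $\alpha^\vee$ with $\alpha\in\Delta_+$ and $\alpha(h)=0$. This is $W$-anti-invariant in $\lambda+\rho$. As $b+k$ is even, $|W|\,I$ is a sum over all regular weights. Expanding the product, we obtain a finite sum of series \eqref{Z} with
\[
\kappa=k\rho^\vee+\tfrac12\sum_i\sigma_ih_i\in\tfrac12\Lambda^*,\qquad\sigma_i\in W.
\]
For $0\neq y\in V$ with dominant conjugate $y^+$, the hypothesis gives
\[
\sum_i\langle y,\sigma_ih_i\rangle\leq\sum_i\langle y^+,h_i\rangle<2k\langle y^+,\rho^\vee\rangle=k\sum_{\alpha\in\Delta_+}|\langle y,\alpha^\vee\rangle| .
\]
So each $\kappa$ lies in the interior of $\Pi$, and Theorem~\ref{general} applies.
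\end{proof}

\section{Final remarks}

We close by noting what remains open.
\begin{itemize}
\item[(i)] For odd $k$, Theorem~\ref{lie} bounds the level only from above. The constants $c_p$ and the values of $P$ then vary in sign, so the argument of Lemma~\ref{pos} does not exclude cancellation. We have not determined the exact level in this case.
\item[(ii)] Corollary~\ref{mldeZ} does not give the minimal order of the MLDE, although Theorem~\ref{depth} restricts the character considerably. For $\g=\mathfrak{sl}_4$ and $b=3$, it allows only a form of weight $22$ and depth at most one, plus a form of weight $24$ and depth at most three, on $\Gamma^0(2)$. This is exactly the shape of the expression found in \cite{BRS} by matching $q$-expansions.
\item[(iii)] The level arises from the corners of the fundamental alcove, that is, from the subsystems of maximal rank in the coroot system. It would be interesting to find modules over $\mathbf V_{\g,b}$ that account for the fractional exponents in Lemma~\ref{pos}\,(ii).
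\end{itemize}

\end{document}
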